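\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\KR{K_{\mathbb{R}}}
\def\OK{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cZ{\mathcal{Z}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fp{\mathfrak{p}}
\def\sG{\mathsf{G}}
\def\sH{\mathsf{H}}
\def\sU{\mathsf{U}}
\def\dd{\mathrm{d}}
\def\rx{\varepsilon}
\def\mean{\mathsf{E}}
\def\pr{\mathsf{P}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\dzeta{\mathrm{Zeta}}
\def\poly{\mathrm{poly}}
\def\diag{\mathrm{diag}}
\def\nz{\setminus\{0\}}
\newenvironment{steps}{
  \par\noindent\hrulefill
  \begin{enumerate}[topsep=0em,itemsep=0em,parsep=.25ex]
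}{\end{enumerate}\vspace{-.5em}\noindent\hrulefill\medbreak}

\begin{document}
\begin{center}
  \large\textbf{On exact sampling of Haar-random lattices in expected
  polynomial time}\\[1.5ex]
  \normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  We show that a lattice can be drawn from the Haar probability measure
  on $\SL_n(\R)/\SL_n(\Z)$, with no error in distribution, in an
  expected number of bit operations polynomial in $n$.  The lattice is
  built one rank at a time around a long marked vector.  The marking
  causes a bias, which is identified by Poisson summation and removed
  with the help of LLL reduction.  The same result holds for symplectic
  lattices, and for module lattices of any rank and given determinant
  over any number field.  No unproved hypothesis is used.  The
  determinant can be made Haar distributed as well, which yields exactly
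  uniform ideal lattices and ideal classes.  This multiplies the cost by
  a factor governed by a possible exceptional zero of the Dedekind zeta
  function.  For cyclotomic fields the factor is polynomial in the
  degree.
\end{abstract}

\section{Introduction} \label{sec:intro}
The lattices of covolume one in $\R^n$ carry a unique probability
measure $\mu_n$ invariant under $\SL_n(\R)$.  Since Siegel
\cite{siegel45}, it has been the standard model of a random lattice.  It
describes limit laws in mathematical physics \cite{ms10}, and it is the
input distribution in recent average-case analyses of lattice algorithms
\cite{dl26}.  Drawing a lattice from $\mu_n$ is nevertheless difficult
when $n$ is large.  The direct way is to sample a Siegel set and reject
the points outside a fundamental domain.  But the volume of a Siegel set
exceeds that of the quotient by a factor $e^{\Theta(n^3)}$
\cite{kv18}, and the known algorithms for exact reduction take time at
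least exponential in $n$; see the discussion in \cite{rivin16}.

Efficient generators have been sought by other means.  Ajtai
\cite{ajtai02} proposed one in connection with his conjectured 0--1 law.
The usual choice is a random sublattice of $\Z^n$ of large prime index,
whose law after rescaling converges to $\mu_n$ \cite{gm03}.  One can
also sample a large ball in $\SL_n(\R)$ \cite{forrester16}.  For the
lattices with a module structure that are used in cryptography, random
walks approach the invariant measure rapidly.  This was proved under the
extended Riemann hypothesis, in \cite{bdpw20} for rank one and in
\cite{bptw25} for fixed rank.  As far as we know, all the generators
whose cost is polynomial in the dimension are approximate, and it has
been open whether an exact one exists.

In this paper we construct exact generators for 1) module lattices of
rank $n$ and given determinant over a number field $K$, which for $K=\Q$
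is the law $\mu_n$ (Theorem~\ref{thm:module}), 2) symplectic lattices
(Theorem~\ref{thm:sp}), and 3) module lattices of rank $n\ge1$ whose
determinant is itself Haar distributed (Theorem~\ref{thm:full}).  In 1)
and 2), the expected bit complexity is bounded by one polynomial in the
rank, the size of the description of the field and determinant, and the
number of digits requested.  In 3), it is multiplied by $1/(1-\beta)$ if
$\zeta_K$ has an exceptional zero $\beta$.  A consequence of 3) is an
exactly uniform sampler for the class group of $K$ that uses neither the
class number nor generators of the group.

The case $K=\Q$ contains the main difficulty, so we describe it first.

\subsection{Overview of method for lattices of covolume one}
\label{ssec:overview}
A lattice $L$ with a marked nonzero vector $v$ is easier to sample than
a lattice alone.  The pair is described by $v$, the largest integer $a$
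with $v/a\in L$, the quotient lattice in $\R^n/\R v$, and a point of a
torus that tells how the quotient is lifted.  Under the invariant
measure on pairs, $a$ has a zeta law, the quotient is Haar distributed
in dimension $n-1$, and the point of the torus is uniform.  This is the
decomposition by which Siegel and Weil computed the volume of the space
of lattices \cite{siegel45,weil46}.  It leads to a recursion on $n$ like
the subgroup algorithm for compact groups \cite{ds87}.

In contrast to the compact case, $v$ has no invariant probability law.
If $v$ is given a density $s^{-n}f(v/s)$ and then forgotten, $L$ has
density $s^{-n}\sum_{v\in L\nz}f(v/s)$ with respect to $\mu_n$.  This
density is unbounded, and it is a sum over all the vectors of $L$.  To
remove it by rejection we need a lower bound that is valid for every
lattice, and a fast way to compare the density with that bound.

We take $f$ to be the Fej\'er kernel, whose Fourier transform $T$ is
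nonnegative and vanishes outside $[-1,1]^n$.  By Poisson summation, the
density equals
\begin{align} \label{eq:idea}
  1-s^{-n}+\sum_{w\in L^*\nz}T(sw),
\end{align}
where $L^*$ is the dual lattice.  Thus the density is never below
$1-s^{-n}$, and it is \emph{equal} to this bound unless $L^*$ has a
nonzero vector in $[-1/s,1/s]^n$.  Deciding whether such a vector exists
is a shortest vector problem.  However, $s$ is at our disposal.  For
$s=2^{14n}$, the LLL algorithm certifies that there is none, except with
probability $2^{-10n^2}$.  In the remaining cases a randomized test with
at most $2^{5n^2}$ rounds on average makes the correct rejection.  The
expected cost is therefore polynomial.  The lattice is never moved into
a fundamental domain, and the basis returned is in general far from
reduced.

\subsection{Overview of extensions} \label{ssec:overview2}
The rejection step depends only on Siegel's mean value formula.  It
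therefore applies to symplectic lattices, where the torus is replaced by
a Heisenberg nilmanifold, and to module lattices, where $a$ is replaced
by an ideal $\fa$.  The logarithm of the norm of $\fa$ has a compound
Poisson law whose L\'evy measure sits on the prime powers of $K$.  We
sample its jumps as part of the jumps of a simpler process, so no
integer has to be factored.

The recursion ends at rank one, where the lattice is fixed by the
prescribed determinant.  To randomize the determinant we apply the same
marking to rank one, in which case the marked lattices are $v\fa^{-1}$.
A lattice of rank one has no very short dual vector, so the sum in
\eqref{eq:idea} vanishes identically for a suitable $s$.  The issue is
now the chance that $v\fa^{-1}$ has covolume in a given range.  This is
the only place where zeros of $\zeta_K$ play a role, and they affect the
running time but not the law of the output.

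\subsection{Organization of the paper}
Notation, the model of computation, and the results we quote are
collected in Section~\ref{sec:prelim}.  The law of a lattice built
around a marked vector is computed in Section~\ref{sec:dist}.
Section~\ref{sec:module} contains the rejection test and the main
procedure, and Section~\ref{sec:ext} its two extensions.  The elementary
samplers that they call are given in Section~\ref{sec:issues}.
Sections~\ref{sec:Q} and \ref{sec:cyc} specialize the results to $\Q$
and to cyclotomic fields.  An estimate for $\zeta_K$ is proved in the
Appendix.

\section{Preliminaries} \label{sec:prelim}
Lattices in $\R^D$ have full rank.  We write $|x|$, $\|x\|_1$ and
$\|x\|_\infty$ for the Euclidean, $L^1$ and maximum norms, $L^*$ for the
dual of $L$, and $(b_i^*)$ for the basis dual to $(b_i)$.  On $\R^D$,
for any $D$, let
\[
  f(x)=\prod_{i=1}^D\Big(\frac{\sin\pi x_i}{\pi x_i}\Big)^2,
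  \qquad T(x)=\prod_{i=1}^D\max(0,1-|x_i|).
\]
Then $f$ is a probability density with Fourier transform $T$, and
$T(x)\ge1-\|x\|_1$.  If $L$ has covolume $V$, $s>0$, and $A=s^D/V$, then
\begin{align} \label{eq:poisson}
  \frac1A\sum_{v\in L\nz}f(v/s)=1-\frac1A+\Theta_s(L),
  \qquad \Theta_s(L):=\sum_{w\in L^*\nz}T(sw).
\end{align}
Indeed, since $f(x)\le\prod_i\min(1,x_i^{-2})$, the series
$\sum_{v\in L}f((x+v)/s)$ converges locally uniformly.  Its Fourier
coefficients are $AT(sw)$, $w\in L^*$, and only finitely many are
nonzero.  Evaluation at $x=0$ gives \eqref{eq:poisson}.  Identities of
this kind go back to \cite{siegel35}.

Let $K$ be a number field of degree $d$, with ring of integers $\OK$ and
absolute discriminant $\Delta$.  Identify
$\KR=K\otimes\R=\R^{r_1}\times\mathbb{C}^{r_2}$ with $\R^d$ by taking
real and imaginary parts.  Then $\OK$ has covolume
$V_0=2^{-r_2}\sqrt\Delta$.  For $x\in\KR$, let $N(x)$ be the absolute
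value of the determinant of multiplication by $x$.  An ``ideal'' is
nonzero and integral unless it is called fractional.  For $\sigma>1$,
$\dzeta(\sigma)$ is the law that gives the ideal $\fa$ probability
$N(\fa)^{-\sigma}/\zeta_K(\sigma)$.

A \emph{module lattice} of rank $n$ is a lattice in $\KR^n=\R^{nd}$ that
is stable under $\OK$.  It can be written as
\begin{align} \label{eq:pseudo}
  L=G(\fc_1\oplus\cdots\oplus\fc_n),
\end{align}
with $G\in\GL_n(\KR)$ and fractional ideals $\fc_i$.  Its
\emph{determinant} $J=\det(G)\fc_1\cdots\fc_n$ is a module lattice of
rank one that depends only on $L$.  Let $N(J)$ be the covolume of $J$
divided by $V_0$, so that $L$ has covolume $V_0^nN(J)$.  By Steinitz's
theorem, $\SL_n(\KR)$ is transitive on the set $X_n(J)$ of module
lattices of rank $n$ and determinant $J$.  This set has a unique
invariant probability measure $\mu_{n,J}$.  In particular $\mu_{1,J}$ is
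the point mass at $J$, and $\mu_{n,\Z}=\mu_n$ for $K=\Q$.

The module lattices of rank one form a locally compact group $\cJ$ under
multiplication.  The subgroup $\cJ^1=\{J:N(J)=1\}$ is compact, and it
maps onto the Arakelov class group and onto the class group.  The
\emph{Haar law} on module lattices of rank $n$ is
$\mu_n^K=\int_{\cJ^1}\mu_{n,J}\,\dd J$, where $\dd J$ is the Haar
probability measure.

On $\R^{2n}=\R\times\R^{2n-2}\times\R$, define the symplectic form
recursively by
$\omega((x,w,p),(x',w',p'))=xp'-px'+\omega(w,w')$.  The
\emph{symplectic lattices} form the orbit $\Sp_{2n}(\R)\Z^{2n}$.  Its
invariant probability measure is denoted by $\mu_n^{\Sp}$.

We use the mean value formula of Siegel and Weil
\cite{siegel45,weil46}, \cite[Chapter~III]{weil82}.  Let $\mu$ be
$\mu_{n,J}$ with $n\ge2$, or $\mu_n^{\Sp}$ with $n\ge1$, and let $V$ be
the covolume of its lattices.  Then for Borel $\varphi\ge0$,
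\begin{align} \label{eq:siegel}
  \int\sum_{v\in L\nz}\varphi(v)\,\mu(\dd L)=\frac1V\int\varphi(v)\,\dd v.
\end{align}
Together with \eqref{eq:poisson}, it gives
\begin{align} \label{eq:mean-theta}
  \int\Theta_s\,\dd\mu=V/s^D\qquad\text{for all } s>0.
\end{align}

Our algorithms read fair random bits, and their cost is the number of
bit operations.  A uniform variable on $(0,1)$ is a stream of bits, read
only as far as needed.  To \emph{sample a law exactly in expected time
$t(k)$} means the following.  The random bits determine $G$ and the
$\fc_i$, in a way that does not depend on $k$.  The lattice
\eqref{eq:pseudo} has precisely the required law.  For every $k$, the
algorithm prints the $\fc_i$, and the entries of $G$ to within $2^{-k}$,
in expected time at most $t(k)$.  A sample can thus be refined at will.

The field is given by a defining polynomial and a $\Z$-basis of $\OK$,
and fractional ideals are given in Hermite normal form.  Let $\ell$ be
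the length of the input, with $n$ written in unary.  The symbol $\poly$
stands for a polynomial that depends on neither $K$ nor $n$.  Products
and inverses of fractional ideals, approximations to the embeddings of
$K$, and the prime ideals above a rational prime can be computed in
(expected) polynomial time \cite{cohen93,lenstra92}, and primality can
be decided in polynomial time \cite{aks04}.  Given a rational basis in
$\R^D$, the LLL algorithm \cite{lll82} finds in polynomial time a basis
of the same lattice with
\begin{align} \label{eq:babai}
  |b_i|\,|b_i^*|\le(3/\sqrt2)^D,\qquad 1\le i\le D;
\end{align}
see \cite[Theorem~5.1]{babai86}.

To do something ``with probability $p$'', we compare $p$ with a fresh
uniform variable $U$ at increasing precision.  We have
$\pr\{|U-p|\le2^{-j}\}\le2^{1-j}$ for every $p$.  So if $p$ can be
computed to within $2^{-j}$ in time $\poly(\lambda,j)$, the expected
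cost is $\poly(\lambda)$.  No other exact comparison of real numbers
will be needed.

\section{Distributions of a lattice with a marked vector}
\label{sec:dist}
This section determines the law of the lattices proposed by the
procedures.  Rank one has to be treated separately, since
\eqref{eq:siegel} fails there.

\subsection{Results for rank at least two}
We treat two cases together.  In the module case, $\sG=\SL_n(\KR)$ with
$n\ge2$, $X=X_n(J)$, and $\mu=\mu_{n,J}$.  In the symplectic case,
$K=\Q$, $\sG=\Sp_{2n}(\R)$ with $n\ge1$, $X=\sG\Z^{2n}$, and
$\mu=\mu_n^{\Sp}$.  Let $D$ be the real dimension and $V$ the covolume
of the lattices in $X$.  Let $e$ be the first unit vector of $\KR^n$ or
$\R^{2n}$, and $\sH$ its stabilizer in $\sG$.  The orbit $\sG e$ has
full Lebesgue measure, and it contains every nonzero vector of every
$L\in X$.

For almost every $v$ we define $M_v\in\sG$ with $M_ve=v$.  In the module
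case, $M_v$ has columns $v,\,v_1^{-1}e_2,\,e_3,\ldots,e_n$.  In the
symplectic case, it is the transvection
\[
  M_vx=x+\frac{\omega(x,v-e)}{\omega(e,v)}\,(v-e),
\]
where $\omega(e,v)$ is the last coordinate of $v$.

If $v\in L\nz$, then $L\cap\KR v$ contains $\OK v$ with finite index.
Hence it equals $\fa^{-1}v$ for an ideal $\fa$, which we call the
\emph{content} of $v$.  Let $X^\fa$ be the set of $L\in X$ that contain
$e$ with content $\fa$.

\begin{lemma} \label{lemma:fibre}
  The group $\sH$ is transitive on $X^\fa$ and preserves the probability
  measure $\pi_\fa$ defined as follows.

  1) In the module case, let
  $L'=G'(\fc_1\oplus\cdots\oplus\fc_{n-1})$ have law $\mu_{n-1,\fa J}$.
  Given $G'$ and the $\fc_i$, let $y_1,\ldots,y_{n-1}$ be independent,
  with $y_i$ uniform on a fundamental parallelepiped of
  $\fa^{-1}\fc_i^{-1}$ in $\KR$.  Then $\pi_\fa$ is the law of
  \[
    \begin{pmatrix}1&y\\0&G'\end{pmatrix}
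    (\fa^{-1}\oplus\fc_1\oplus\cdots\oplus\fc_{n-1}).
  \]

  2) In the symplectic case, write $\fa=a\Z$ with $a\ge1$.  Let
  $G'\in\Sp_{2n-2}(\R)$ be such that $G'\Z^{2n-2}$ has law
  $\mu_{n-1}^{\Sp}$, with $G'$ empty if $n=1$.  Let $(y,z)$ be
  independent of $G'$ and uniform on $[0,1)^{2n-2}\times[0,1)$.  Then
  $\pi_\fa$ is the law of $\diag(1/a,G',a)\,h_{y,z}\Z^{2n}$, where
  \[
    h_{y,z}(x,w,p)=(x+\omega(y,w)+zp,\ w+py,\ p).
  \]
\end{lemma}
\begin{proof}
  1) Let $L\in X^\fa$.  Its projection $L'$ on the last $n-1$
  coordinates is a module lattice of determinant $\fa J$, and
  $L=\{(x,w):w\in L',\ x\in\phi(w)\}$ for a unique $\OK$-linear map
  $\phi:L'\to\KR/\fa^{-1}$.  Conversely, every such pair $(L',\phi)$
  gives an element of $X^\fa$.  Write $L'$ as in the statement.  Since
  $L'$ is projective, $\phi$ lifts to a map into $\KR$.  Thus
  $\phi(G'\xi)=\sum_iy_i\xi_i \bmod\fa^{-1}$ for some $y_i\in\KR$, and
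  $y_i$ is unique modulo $\fa^{-1}\fc_i^{-1}$.  The maps $\phi$
  therefore form a compact torus, and under $\pi_\fa$ the conditional
  law of $\phi$ given $L'$ is its Haar measure.

  The group $\sH$ consists of the matrices
  $\left(\begin{smallmatrix}1&t\\0&g\end{smallmatrix}\right)$ with
  $g\in\SL_{n-1}(\KR)$ and $t$ a row vector.  Such a matrix sends
  $(L',\phi)$ to $(gL',(\phi+t)\circ g^{-1})$.  The action is transitive
  on the $L'$, and for $g=1$ it is transitive on the $\phi$.  It
  preserves the law of $L'$, and it maps Haar measure on one torus to
  Haar measure on the other.

  2) The matrix $\diag(1/a,I,a)$ normalizes $\sH$ and maps $X^{\Z}$ onto
  $X^{a\Z}$, so we may take $a=1$.  Since $\Sp_{2n}(\Z)$ is transitive
  on primitive vectors, $X^{\Z}=\sH\Z^{2n}$.  The $h_{y,z}$ form a group
  $\sU$, with $h_{y,z}h_{y',z'}=h_{y+y',\,z+z'+\omega(y,y')}$.  It is
  normal in $\sH$, and every element of $\sH$ has the form
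  $\diag(1,G',1)h_{y,z}$.  Lebesgue measure is a Haar measure on $\sU$,
  and the unit cube is a fundamental domain for the integer points of
  $\sU$.

  The map $L\mapsto L'=(L\cap e^{\perp})/\Z e$, with $\perp$ taken for
  $\omega$, sends $\diag(1,G',1)h_{y,z}\Z^{2n}$ to $G'\Z^{2n-2}$.  Its
  fibres are the $\sU$-orbits.  Under $\pi_\Z$, the lattice $L'$ has law
  $\mu_{n-1}^{\Sp}$, and given $L'$, the lattice $L$ follows the unique
  $\sU$-invariant probability measure on the fibre.  Both properties are
  preserved by $\sH$.
\end{proof}

\begin{theorem} \label{thm:marked}
  Let $s>0$ and $A=s^D/V$.  Let $\fa\sim\dzeta(D/d)$, let
  $L_0\sim\pi_\fa$ given $\fa$, and let $u$ be independent of
  $(\fa,L_0)$ with density $f$ on $\R^D$.  Then $M_{su}L_0$ has law
  \begin{align} \label{eq:proposal}
    \nu(\dd L)=\big(1-1/A+\Theta_s(L)\big)\,\mu(\dd L).
  \end{align}
\end{theorem}
\begin{proof}
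  Fix $\fa$.  By Lemma~\ref{lemma:fibre}, the pairs $(L,v)$ with
  $L\in X$ and $v\in L$ of content $\fa$ form a single $\sG$-orbit, and
  its stabilizers are discrete.  Define two measures on this orbit by
  \[
    Q_\fa(F)=\int\sum_{v\text{ of content }\fa}F(L,v)\,\mu(\dd L),\qquad
    Q'_\fa(F)=\frac1V\iint F(M_vL_0,v)\,\pi_\fa(\dd L_0)\,\dd v.
  \]
  The first is $\sG$-invariant because $\mu$ is.  The second is
  $\sG$-invariant because $M_{gv}^{-1}gM_v\in\sH$ for $g\in\sG$, and
  $\sG$ preserves Lebesgue measure.  Both are finite on sets where $v$
  is bounded, the first by \eqref{eq:siegel}, so both are Radon
  measures.  An invariant Radon measure on a homogeneous space is unique
  up to a factor.  Hence $Q_\fa=p_\fa Q'_\fa$ for some $p_\fa\ge0$.

  Let $\sigma=D/d\ge2$ and let $\fb$ be an ideal.  A vector $v\in L\nz$
  lies in $\fb L$ if and only if $\fb$ divides its content.  The lattice
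  $\fb L$ has covolume $N(\fb)^\sigma V$.  It has law $\mu_{n,\fb^nJ}$
  in the module case, and it is a dilate of $L$ in the symplectic case.
  So \eqref{eq:siegel} applies to it, and taking $F(L,v)=f(v)$ we get
  \[
    \sum_{\fa:\ \fb\mid\fa}p_\fa=N(\fb)^{-\sigma}.
  \]
  Since $\sum_\fb N(\fb)^{-\sigma}<\infty$, M\"obius inversion is
  justified and gives $p_\fa=N(\fa)^{-\sigma}/\zeta_K(\sigma)$.

  Finally, let $F(L,v)=A^{-1}\psi(L)f(v/s)$ with $\psi\ge0$ Borel.  Then
  $\sum_\fa p_\fa Q'_\fa(F)=\mean\,\psi(M_{su}L_0)$, while
  $\sum_\fa Q_\fa(F)=\int\psi\,\dd\nu$ by \eqref{eq:poisson}.
\end{proof}

\subsection{Results for rank one}
Here $K\ne\Q$.  Let $\kappa_K$ be the residue of $\zeta_K$ at 1, and set
\begin{align} \label{eq:par1}
  s=(6\Delta)^{1/d},\qquad \rx=\frac1{4\lceil\log_2\Delta\rceil},\qquad
  C_\rx=\int_{\KR}f(u)N(u)^\rx\,\dd u.
\end{align}

\begin{theorem} \label{thm:rank1}
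  Let $u\in\KR$ have density $f(u)N(u)^\rx/C_\rx$, and let
  $\fa\sim\dzeta(1+\rx)$ be independent of $u$.  Put $J=su\fa^{-1}$ and
  $t=N(J)$, and accept $J$ with probability $T(t-2)$.  Then, conditional
  on acceptance, $t^{-1/d}J$ is Haar distributed on $\cJ^1$.  The
  probability of acceptance is at least
  \begin{align} \label{eq:accept1}
    \frac{\kappa_K}{6\,C_\rx\,(6\Delta)^\rx\,\zeta_K(1+\rx)}.
  \end{align}
\end{theorem}
\begin{proof}
  Let $\dd^\times v=\dd v/N(v)$.  For a fractional ideal $\fc$, the map
  $v\mapsto v\fc$ identifies $\KR^\times/\OK^\times$ with an open coset
  in $\cJ$.  Let $\mathsf m$ be the Haar measure on $\cJ$ that is
  locally equal to $\dd^\times v$ under these maps.  Each nonzero
  $v\in J$ is invertible, and $J=v\fa^{-1}$ for exactly one ideal $\fa$.
  Therefore, for $F\ge0$,
  \[
    \sum_\fa\int F(v\fa^{-1},v)\,\dd^\times v
    =\int\sum_{v\in J\nz}F(J,v)\,\mathsf m(\dd J).
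  \]
  Put $v=su$ and $C=C_\rx s^{d(1+\rx)}\zeta_K(1+\rx)$.  With respect to
  counting measure times $\dd^\times v$, the pair $(\fa,v)$ has density
  \[
    C^{-1}f(v/s)N(v)^{1+\rx}N(\fa)^{-1-\rx}=C^{-1}t^{1+\rx}f(v/s).
  \]
  So $J$ has density $C^{-1}t^{1+\rx}\sum_{v\in J\nz}f(v/s)$ with
  respect to $\mathsf m$.

  We claim that $\Theta_s(J)=0$ when $t\le3$.  The complex conjugate of
  $J^*$ is a module lattice of rank one and covolume $1/(tV_0)$.  If
  $w\in J^*\nz$, it contains $\bar w\OK$.  Hence
  $N(w)\ge1/(tV_0^2)\ge4^{r_2}/(3\Delta)$.  On the other hand,
  $\|w\|_\infty\le1/s$ would give $N(w)\le2^{r_2}/(6\Delta)$.  This
  proves the claim.

  As $T(t-2)=0$ outside $[1,3]$, it follows from \eqref{eq:poisson} that
  \[
    \pr\{\text{accept},\ J\in\dd J\}
    =C^{-1}\,T(t-2)\,t^{1+\rx}\Big(\frac{s^d}{tV_0}-1\Big)\,
    \mathsf m(\dd J).
  \]
  The map $J\mapsto(t^{-1/d}J,t)$ is an isomorphism of $\cJ$ onto
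  $\cJ^1\times(0,\infty)$.  It takes $\mathsf m$ to a constant times the
  product of the Haar probability measure and $\dd t/t$.  The density
  above depends on $t$ only, and the first assertion follows.

  In polar coordinates the constant is $2^{r_1}\pi^{r_2}h_KR_K/w_K$,
  where $h_K$, $R_K$, $w_K$ are the class number, the regulator and the
  number of roots of unity.  By the class number formula it equals
  $V_0\kappa_K$.  For $1\le t\le3$ we have $s^d/(tV_0)\ge2$, so
  $s^d/(tV_0)-1\ge s^d/(6V_0)$.  Since $\int T(t-2)\,\dd t=1$, the
  probability of acceptance is at least $\kappa_Ks^d/(6C)$, which is
  \eqref{eq:accept1}.
\end{proof}

By \cite[Lemma~3]{stark74}, $\zeta_K$ has at most one zero $\rho$ with
$\operatorname{Re}\rho\ge1-\eta$ and $|\operatorname{Im}\rho|\le\eta$,
where $\eta=1/(4\log\Delta)$.  If this \emph{exceptional zero} exists,
it is real and simple.  We then call it $\beta$ and put
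$E_K=1/(1-\beta)$.  Otherwise we put $E_K=1$.  The proof of the next
estimate is deferred to the Appendix.

\begin{lemma} \label{lemma:zeta}
  The reciprocal of \eqref{eq:accept1} is $O(\log\Delta+E_K)$, with an
  absolute constant.
\end{lemma}

\section{Sampling of a module lattice with given determinant}
\label{sec:module}
To turn $\nu$ in \eqref{eq:proposal} into $\mu$, we must accept $L$ with
probability $q/(q+\Theta_s(L))$, where $q=1-1/A$.  The number of terms
in $\Theta_s(L)$ is unbounded in $L$, so we avoid evaluating the sum.
The test in Table~\ref{tab:test} encloses the terms in a box and
examines them at random.  Its loop is the two-coin algorithm of
\cite{glr17}.

\begin{table}[ht]
  \caption{\label{tab:test}Acceptance of a lattice $L\subset\R^D$ with
    probability $q/(q+\Theta_s(L))$, where $D\ge2$, $s>0$ and
    $1/2\le q\le1$}
  \begin{steps}
  \item Find a basis $(b_i)$ of $L$ with $|b_i|\,|b_i^*|\le3^D$ for all
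    $i$.  Let $m_i$ be the integer part of a rational number between
    $\|b_i\|_1/s$ and $2\|b_i\|_1/s$.  Let
    $\cZ=\{z\in\Z^D\nz:|z_i|\le m_i\text{ for all }i\}$, which has
    $P=\prod_i(2m_i+1)-1$ elements.
  \item With probability $q/(q+P)$, accept and stop.
  \item Sample $z$ uniformly from $\cZ$.  With probability
    $T(s\sum_iz_ib_i^*)$, reject and stop.  Otherwise return to step~2.
  \end{steps}
\end{table}

\begin{lemma} \label{lemma:test}
  1) Whatever choices are made in step~1, the test accepts with
  probability $q/(q+\Theta_s(L))$.

  2) Let $s'=s/12^D$.  Put $R(L)=2^{5D^2}$ if $\Theta_{s'}(L)\ge1$, and
  $R(L)=1$ otherwise.  Then the expected number of rounds of the loop is
  at most $R(L)$, and $P=0$ whenever $R(L)=1$.

  3) If $L$ has the law \eqref{eq:proposal} with $A=2^{14D^2}$, then
  $\pr\{R(L)>1\}\le2^{-10D^2}$ and $\mean R(L)^2\le2$.

  4) Let $\lambda\ge D$ and let $B$ be a basis matrix of $L$.  Suppose
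  that $\|B^{\pm1}\|$ and $s^{\pm1}$ are at most $2^{\poly(\lambda)}$,
  and that $B$, $s$, $q$ can be computed to within $2^{-j}$ in time
  $\poly(\lambda,j)$.  Then the expected cost of the test is at most
  $\poly(\lambda)R(L)$.
\end{lemma}
\begin{proof}
  1) Let $w=\sum z_ib_i^*\in L^*$ with $T(sw)>0$.  Then
  $|z_i|=|\langle w,b_i\rangle|\le\|b_i\|_1/s$, so $|z_i|\le m_i$.  Thus
  $\cZ$ indexes all the nonzero terms of $\Theta_s(L)$.  Each round
  accepts with probability $q/(q+P)$ and rejects with probability
  $\Theta_s(L)/(q+P)$.  This proves 1), and shows that the expected
  number of rounds is
  \begin{align} \label{eq:rounds}
    \frac{q+P}{q+\Theta_s(L)}\le\frac{2(1+P)}{1+\Theta_s(L)}.
  \end{align}

  2) Let $x_i=1/(2D^{3/2}s|b_i^*|)$.  If $|z_i|\le x_i$ for all $i$,
  then $w=\sum z_ib_i^*$ has $\|sw\|_1\le1/2$, and so $T(sw)\ge1/2$.
  Counting these $w$, including $w=0$, gives
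  \[
    1+\Theta_s(L)\ge\frac12\prod_i(2\lfloor x_i\rfloor+1)
    \ge\frac12\prod_i\max(1,x_i).
  \]
  Next, $m_i\le2\sqrt D\,|b_i|/s\le4D^23^Dx_i$.  Since $9D^2\le6^D$ for
  $D\ge2$, we get $2m_i+1\le18^D\max(1,x_i)$.  Hence \eqref{eq:rounds}
  is at most $4\cdot18^{D^2}\le2^{5D^2}$ for every $L$.

  If $P>0$, then $m_i\ge1$ for some $i$.  For this $i$,
  $|b_i|\ge s/(2\sqrt D)$, and
  \[
    \|s'b_i^*\|_1\le s'\sqrt D\,3^D/|b_i|\le2D/4^D\le1/2.
  \]
  The vectors $\pm b_i^*$ then give $\Theta_{s'}(L)\ge1$.  So $R(L)=1$
  implies $P=0$, in which case there is a single round.

  3) By \eqref{eq:mean-theta} and Markov's inequality,
  $\mu\{\Theta_{s'}\ge1\}\le12^{D^2}/A$.  By \eqref{eq:proposal} and
  \eqref{eq:mean-theta} again,
  \[
    \nu\{\Theta_{s'}\ge1\}\le\mu\{\Theta_{s'}\ge1\}+\int\Theta_s\,\dd\mu
    \le\frac{12^{D^2}+1}{A}\le2^{-10D^2}.
  \]
  Therefore $\mean R(L)^2\le1+2^{10D^2}2^{-10D^2}=2$.

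  4) In time $\poly(\lambda)$, compute a rational matrix $B'$ with
  $\|B'B^{-1}-I\|\le1/4$ in operator norm.  The LLL algorithm gives
  $U\in\GL_D(\Z)$ such that the columns of $B'U$ satisfy
  \eqref{eq:babai}.  The basis $BU$ of $L$ is the image of $B'U$ under
  $BB'^{-1}$, whose condition number is at most $5/3$.  As
  $(5/3)(3/\sqrt2)^D\le3^D$, this basis is admissible in step~1.  The
  matrices $BU$ and $(BU)^{-1}$ have norm at most $2^{\poly(\lambda)}$
  and can be computed to within $2^{-j}$ in time $\poly(\lambda,j)$.  So
  the $m_i$ are found in time $\poly(\lambda)$.  A uniform element of
  $\cZ$ is obtained by sampling coordinates independently and discarding
  the zero vector.  Each round thus has expected cost $\poly(\lambda)$,
  and 4) follows from 2) and Wald's identity.
\end{proof}

Table~\ref{tab:module} combines the test with Theorem~\ref{thm:marked}.
The determinant required at rank $j$ depends on the contents of the
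vectors marked at higher ranks, so all the contents are drawn first.

\begin{table}[ht]
  \caption{\label{tab:module}Sampling of $\mu_{n,J}$, where $J$ is a
    fractional ideal}
  \begin{steps}
  \item Sample $\fa_j\sim\dzeta(j)$, $2\le j\le n$, independently.  Set
    $\fc_j=\fa_j^{-1}$ for $j\ge2$, $\fc_1=\fa_2\cdots\fa_nJ$, and
    $G=(1)$.
  \item For $j=2,\ldots,n$ in turn, set $D=jd$, $A_j=2^{14D^2}$,
    $s=[A_jV_0^jN(\fc_1\cdots\fc_j)]^{1/D}$, and do the following.
    \begin{enumerate}[topsep=0em,itemsep=0em]
    \item For $i<j$, sample $y_i$ uniformly from a fundamental
      parallelepiped of $\fc_j\fc_i^{-1}$.  Sample $u\in\KR^j$ with
      density $f$.
    \item With $y=(y_{j-1},\ldots,y_1)$, update
      $G\leftarrow M_{su}
      \left(\begin{smallmatrix}1&y\\0&G\end{smallmatrix}\right)$.  Set
      $L_j=G(\fc_j\oplus\cdots\oplus\fc_1)$.
    \item Apply Table~\ref{tab:test} to $L_j$ with $s$ and
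      $q_j=1-1/A_j$.  If it rejects, start a new pass from step~1.
    \end{enumerate}
  \item Output $G$ and $\fc_n,\ldots,\fc_1$.
  \end{steps}
\end{table}

\begin{theorem} \label{thm:module}
  For every number field $K$, fractional ideal $J$ and rank $n\ge1$, the
  procedure in Table~\ref{tab:module} samples $\mu_{n,J}$ exactly in
  expected time $\poly(\ell,k)$.
\end{theorem}
\begin{proof}
  Consider one pass.  Let $L_1=\fc_1$ and
  $J_j=\fc_1\cdots\fc_j=\fa_{j+1}\cdots\fa_nJ$.  Let $S_j$ be the event
  that the tests at ranks $2,\ldots,j$ all accept.  We show by induction
  that
  \begin{align} \label{eq:induct}
    \pr\{S_j,\ L_j\in\dd L\mid\fa_{j+1},\ldots,\fa_n\}
    =q_2\cdots q_j\,\mu_{j,J_j}(\dd L).
  \end{align}
  For $j=1$ this says that $L_1=J_1$.  Assume it for $j-1$.  Then
  $\pr\{S_{j-1}\mid\fa_j,\ldots,\fa_n\}$ is a constant.  So, conditional
  on $S_{j-1}$ and $\fa_{j+1},\ldots,\fa_n$, the ideal $\fa_j$ still has
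  law $\dzeta(j)$.  If we condition on $\fa_j$ as well, $L_{j-1}$ has
  law $\mu_{j-1,\fa_jJ_j}$.  The lattices in $X_j(J_j)$ have covolume
  $s^D/A_j$.  By Lemma~\ref{lemma:fibre} and Theorem~\ref{thm:marked},
  \begin{align} \label{eq:stage}
    \pr\{L_j\in\dd L\mid S_{j-1},\fa_{j+1},\ldots,\fa_n\}
    =(q_j+\Theta_s(L))\,\mu_{j,J_j}(\dd L).
  \end{align}
  Multiplying by the acceptance probability in part 1) of
  Lemma~\ref{lemma:test} gives \eqref{eq:induct}.

  Taking $j=n$, we see that a pass succeeds with probability
  $q_2\cdots q_n>1/2$, and that a successful pass outputs a lattice with
  law $\mu_{n,J}$.  The passes are independent, so the output of the
  procedure has this law.

  By Wald's identity, it remains to bound the expected cost of one pass,
  including the printing of its output.  For the analysis, imagine that
  all the $\fa_j$, $y$ and $u$ of the pass are drawn in advance.  Let
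  \[
    \lambda=\ell+nd+\sum_j\log N(\fa_j)+\sum\big|\log|u_i|\big|,
  \]
  where the last sum runs over the real coordinates of all the vectors
  $u$.  By Lemmas~\ref{lemma:ideal} and \ref{lemma:fejer} below, the
  $\fa_j$ and $u$ are sampled in expected time $\poly(\ell)$, and each
  fixed moment of $\lambda$ is at most $\poly(\ell)$.

  All the fractional ideals that occur have size $\poly(\lambda)$.  Each
  $y_i$ is a combination, with uniform coefficients, of the Hermite
  basis of $\fc_j\fc_i^{-1}$.  At every stage $G$ is a product of at
  most $2n$ explicit matrices.  Their entries, and those of their
  inverses, are at most $2^{\poly(\lambda)}$ and can be computed to
  within $2^{-k}$ in time $\poly(\lambda,k)$.  Indeed, the only division
  is by the first $\KR$-coordinate of $su$, whose components have
  modulus at least $se^{-\lambda}$.  The same bounds hold for $G$, and
  for the real basis matrix of $L_j$ formed from $G$ and the bases of
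  the $\fc_i$.

  Hence part 4) of Lemma~\ref{lemma:test} applies.  By the
  Cauchy--Schwarz inequality, \eqref{eq:stage}, and part 3) of that
  lemma, the expected cost of the test at rank $j$ is at most
  \[
    \mean\big[\mathbf 1_{S_{j-1}}\poly(\lambda)R(L_j)\big]
    \le\big(2\,\mean[\poly(\lambda)^2]\big)^{1/2}\le\poly(\ell).
  \]
  The rest of the pass costs $\poly(\lambda,k)$, which has expectation
  $\poly(\ell,k)$.
\end{proof}

\section{Extensions to other spaces of lattices} \label{sec:ext}
\subsection{Symplectic lattices}
Up to unitary maps, a symplectic lattice is a principally polarized
abelian variety.  Thus $\mu_n^{\Sp}$ projects to the normalized
invariant volume on the Siegel modular variety, which is the measure
used in \cite{bs94}.  Table~\ref{tab:sp} gives the procedure for this
case.

\begin{table}[ht]
  \caption{\label{tab:sp}Sampling of $\mu_n^{\Sp}$}
  \begin{steps}
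  \item With $K=\Q$, sample $a_j\Z\sim\dzeta(2j)$, $1\le j\le n$,
    independently.  Let $G$ be the empty matrix.
  \item For $j=1,\ldots,n$ in turn, set $D=2j$, $s=2^{14D}$, and do the
    following.
    \begin{enumerate}[topsep=0em,itemsep=0em]
    \item Sample $(y,z)$ uniformly from $[0,1)^{D-1}$, and $u\in\R^D$
      with density $f$.
    \item Update $G\leftarrow M_{su}\,\diag(1/a_j,G,a_j)\,h_{y,z}$.  Set
      $L_j=G\Z^D$.
    \item Apply Table~\ref{tab:test} to $L_j$ with $s$ and
      $q_j=1-s^{-D}$.  If it rejects, start a new pass from step~1.
    \end{enumerate}
  \item Output $G$.
  \end{steps}
\end{table}

\begin{theorem} \label{thm:sp}
  The procedure in Table~\ref{tab:sp} samples $\mu_n^{\Sp}$ exactly in
  expected time $\poly(n,k)$.
\end{theorem}
\begin{proof}
  Let $S_j$ be the event that the first $j$ tests of a pass accept.
  Suppose that $L_{j-1}$ has law $\mu_{j-1}^{\Sp}$ given $S_{j-1}$,
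  which is vacuous for $j=1$.  The integer $a_j$ is independent of the
  earlier stages.  By part 2) of Lemma~\ref{lemma:fibre} and
  Theorem~\ref{thm:marked}, $L_j$ has law $(q_j+\Theta_s)\mu_j^{\Sp}$
  given $S_{j-1}$.  By Lemma~\ref{lemma:test},
  $\pr\{S_j\mid S_{j-1}\}=q_j$, and $L_j$ has law $\mu_j^{\Sp}$ given
  $S_j$.  So the output is exact, and a pass succeeds with probability
  $q_1\cdots q_n>1/2$.

  The matrix $G$ is a product of $3n$ explicit matrices.  In these and
  their inverses, the only divisions are by $a_j$ and by the last
  coordinate of $su$.  Since $s^D=2^{14D^2}$, the cost estimate in the
  proof of Theorem~\ref{thm:module} applies with the same definition of
  $\lambda$.
\end{proof}

\subsection{Random determinant, ideal lattices and ideal classes}
Let $K\ne\Q$, and let $s$ and $\rx$ be as in \eqref{eq:par1}.  The
procedure in Table~\ref{tab:full} draws the determinant and then calls
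Table~\ref{tab:module}.

\begin{table}[ht]
  \caption{\label{tab:full}Sampling of $\mu_n^K$, where $n\ge1$}
  \begin{steps}
  \item Sample $u\in\KR$ with density $f(u)N(u)^\rx/C_\rx$ and,
    independently, $\fa\sim\dzeta(1+\rx)$.  Set $t=6\Delta N(u)/N(\fa)$.
  \item With probability $1-T(t-2)$, return to step~1.
  \item Sample $L\sim\mu_{n,\fa^{-1}}$ by Table~\ref{tab:module}.  Output
    $\diag(t^{-1/d}su,1,\ldots,1)L$.
  \end{steps}
\end{table}

\begin{theorem} \label{thm:full}
  For every $K\ne\Q$ and $n\ge1$, the procedure in Table~\ref{tab:full}
  samples $\mu_n^K$ exactly in expected time $E_K\,\poly(\ell,k)$.  It
  does not need to know $E_K$.
\end{theorem}
\begin{proof}
  Let $x=t^{-1/d}su$.  By Theorem~\ref{thm:rank1}, when step~3 is
  reached, $x\fa^{-1}$ is Haar distributed on $\cJ^1$.  The matrix
  $\diag(x,1,\ldots,1)$ normalizes $\SL_n(\KR)$, so it takes
  $\mu_{n,\fa^{-1}}$ to $\mu_{n,x\fa^{-1}}$.  The output therefore has
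  law $\mu_n^K$.

  Call one execution of steps~1 and 2, followed by step~3 if it is
  reached, a trial.  By Theorem~\ref{thm:module}, given $(u,\fa)$, the
  expected cost of steps~2 and 3 is polynomial in $\ell$, $k$,
  $\log N(\fa)$ and $\sum_i|\log|u_i||$.  Since $1/\rx\le\poly(\ell)$,
  Lemmas~\ref{lemma:ideal} and \ref{lemma:fejer} show that a trial has
  expected cost $\poly(\ell,k)$.  By Lemma~\ref{lemma:zeta}, the
  expected number of trials is $O(\log\Delta+E_K)$.  Wald's identity
  completes the proof.
\end{proof}

The map from $\cJ^1$ onto the class group sends $x\fa^{-1}$ to the class
of $\fa^{-1}$.  Stopping after step~2, we obtain the following.

\begin{cor} \label{cor:class}
  In expected time $E_K\,\poly(\ell)$, one can generate an ideal of
  $\OK$, together with its prime factorization, whose class is exactly
  uniform in the class group of $K$.
\end{cor}

\section{Sampling of ideals and marked vectors} \label{sec:issues}
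Apart from uniform variables and coin tosses, the procedures draw from
two families of laws: the zeta laws on ideals, and the densities
proportional to $f(u)N(u)^\rx$.

Bach \cite{bach88} and Kalai \cite{kalai03} generate random integers in
factored form.  Charles \cite{charles18} does the same for uniform
ideals of bounded norm, at a cost that is polynomial when $d$ is fixed.
We need only the zeta law, but with a cost polynomial in $d$.  Under
this law, $\log N(\fa)$ is the value at time one of a subordinator.  We
embed it in a carrier subordinator with a larger and simpler L\'evy
measure, as in \cite{chi12}, and keep the jumps that belong to it.  Both
L\'evy measures are finite here, so the recovery is ordinary thinning
\cite{devroye86}.

\begin{lemma} \label{lemma:ideal}
  Let $1/\rx$ be a positive integer.  Suppose that $\sigma=1+\rx$, or
  that $\rx=1$ and $\sigma\ge2$ is an integer.  Then
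  $\fa\sim\dzeta(\sigma)$ can be sampled, with its factorization, in
  expected time $\poly(\ell,\sigma,1/\rx)$.  Each fixed moment of
  $\log N(\fa)$ is at most $\poly(d,1/\rx)$.
\end{lemma}
\begin{proof}
  Consider a Poisson process on the prime powers $\fp^j$, $j\ge1$, with
  intensity $N(\fp^j)^{-\sigma}/j$.  In the product of its points, the
  exponents of different primes are independent, and the exponent of
  $\fp$ has generating function
  \[
    \exp\Big\{\sum_{j\ge1}(x^j-1)N(\fp)^{-j\sigma}/j\Big\}
    =\frac{1-N(\fp)^{-\sigma}}{1-xN(\fp)^{-\sigma}}.
  \]
  So the product has law $\dzeta(\sigma)$.

  The carrier is a Poisson process on the pairs of integers $(m,i)$ with
  $m\ge2$ and $1\le i\le d$.  Its intensity at $(m,i)$ is
  $2^{-(1+\rx)b}$, where $b=\lfloor\log_2m\rfloor$.  The total mass is
  $\Lambda=d/(2^\rx-1)\le2d/\rx$.  To sample it, draw a Poisson number
  of points with mean $\Lambda$.  For each point, draw $b\ge1$ with
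  probability proportional to $2^{-\rx b}$, then $m$ uniformly from
  $[2^b,2^{b+1})$, and $i$ uniformly.  The Poisson and geometric
  variables are obtained by tossing coins with their successive hazard
  rates.

  At most $d$ prime powers have norm $m$, and there are none unless $m$
  is a power of a rational prime.  They can be listed, in lexicographic
  order of their Hermite forms, in expected time $\poly(\ell,b)$.  If
  the list has an $i$th entry $\fp^j$, keep this entry with probability
  $2^{(1+\rx)b}m^{-\sigma}/j\le1$.  In all other cases discard the
  point.  The kept entries form the required Poisson process.

  Let $S$ be the sum of $b+1$ over the points of the carrier.  Then
  $\log_2N(\fa)\le S$, and the expected cost given the carrier is
  $\poly(\ell,\sigma,1/\rx,S)$.  As $S$ is a Poisson sum of geometric
  variables with mean $O(1/\rx)$, each fixed moment of $S$ is at most
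  $\poly(d,1/\rx)$.
\end{proof}

\begin{lemma} \label{lemma:fejer}
  The density $f$ on $\R^D$ can be sampled in expected time $\poly(D)$.
  For $\rx$ as in \eqref{eq:par1}, the density $f(u)N(u)^\rx/C_\rx$ on
  $\KR$ can be sampled in expected time $\poly(\ell)$.  In both cases,
  each real coordinate $u_i$ can then be computed to within $2^{-k}$ in
  time $\poly(k,|\log|u_i||)$, and each fixed moment of $|\log|u_i||$ is
  bounded by an absolute constant.
\end{lemma}
\begin{proof}
  The first density is a product over the coordinates, and the second is
  a product over the archimedean places.  Let $0\le\rx\le1/4$ and
  $\bar f(x)=\min(1,|x|^{-3/2})$.  The unnormalized factors satisfy
  \[
    f(x)|x|^\rx\le\bar f(x),\qquad
    f(x)f(y)(x^2+y^2)^\rx\le2\bar f(x)\bar f(y).
  \]
  Their integrals are bounded below by an absolute constant, as one sees
  by restricting each variable to $[1/4,1/2]$.  If $U$ is uniform, a
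  variable equal to $\pm U$ with probability $1/3$ and to $\pm U^{-2}$
  with probability $2/3$, with a fair sign, has density $\bar f/6$.
  Rejection from this density therefore samples each factor in $O(1)$
  expected trials.  Every $u_i$ has the form $\pm U$ or $\pm U^{-2}$ and
  has density $O(\bar f)$.  Under such a density, $|\log|u_i||$ has an
  exponential tail.  The assertions follow.
\end{proof}

\section{Lattices of covolume one} \label{sec:Q}
For $K=\Q$ and $J=\Z$, the ideals in Table~\ref{tab:module} can be
absorbed into the basis.  The procedure then reads as follows.
\begin{steps}
\item For $2\le j\le n$, sample $a_j\ge1$ with
  $\pr\{a_j=a\}=a^{-j}/\zeta(j)$.  Let $B$ be the $1\times1$ matrix
  $(a_2\cdots a_n)$.
\item For $j=2,\ldots,n$, set $s=2^{14j}(a_{j+1}\cdots a_n)^{1/j}$.
  Sample $y$ uniformly from $[0,1)^{j-1}$ and $u\in\R^j$ with density
  $f$, and update
  \[
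    B\leftarrow M_{su}\begin{pmatrix}1/a_j&y/a_j\\0&B\end{pmatrix}.
  \]
  Apply Table~\ref{tab:test} to $B\Z^j$ with $q=1-2^{-14j^2}$.  If it
  rejects, return to step~1.
\item Output $B$.
\end{steps}

\begin{cor}
  The lattice $B\Z^n$ has law $\mu_n$, and $B$ is computed to within
  $2^{-k}$ in expected time $\poly(n,k)$.  With probability at least
  $1-2^{-39}$, whatever $n$ is, there is a single pass and each test is
  decided by one LLL reduction.
\end{cor}
\begin{proof}
  The first statement is Theorem~\ref{thm:module}.  By \eqref{eq:stage}
  and parts 2) and 3) of Lemma~\ref{lemma:test}, the probability that
  some test of the first pass has $P>0$ is at most
  $\sum_{j\ge2}2^{-10j^2}\le2^{-39}$.
\end{proof}

The large values of $A_j$ serve only to make the tests fast.  The
identity \eqref{eq:induct} holds for any constants $A_j\ge2$.  So if the
tests are omitted, the law of the output dominates
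$\prod_j(1-1/A_j)\,\mu_n$, and it is within $\sum_j1/A_j$ of $\mu_n$ in
total variation.  This gives an approximate generator that has an
explicit error in every dimension and uses no lattice reduction.

\section{Cyclotomic fields} \label{sec:cyc}
Let $K$ be the $m$th cyclotomic field, $m\ge3$.  Then $\zeta_K$ is the
product of the $L$-functions of the primitive Dirichlet characters whose
conductors divide $m$.  Non-real characters come in conjugate pairs, and
the Riemann zeta function has no zero in $(0,1)$.  A simple real zero
$\beta$ thus belongs to a quadratic character.  It satisfies the
classical bound $1-\beta\ge c/(\sqrt m\log^2m)$, with $c>0$ absolute
\cite[Chapter~14]{davenport}.  Since $m\le2d^2$, we have
$E_K\le\poly(d)$.  Theorem~\ref{thm:full} and Corollary~\ref{cor:class}
now give the following.

\begin{cor}
  For a cyclotomic field of degree $d$ and any rank $n\ge1$, the Haar
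  law $\mu_n^K$ can be sampled exactly in expected time $\poly(d,n,k)$.
  An exactly uniform ideal class can be sampled in expected time
  $\poly(d)$.
\end{cor}

For other fields, the extended Riemann hypothesis gives $E_K=1$.  Recent
preprints, on which nothing above depends, would make this hypothesis
unnecessary.  The exclusion of Landau--Siegel zeros in \cite{openai26},
combined with \cite[Theorem~3]{stark74}, gives $E_K=O(\log\Delta)$ for
all Galois fields.  A zero-free half-plane $\operatorname{Re}s>31/32$
has also been announced for every Dedekind zeta function; see the
account in \cite{banks26}.  It would give $E_K\le32$, so that
Theorem~\ref{thm:full} would be a polynomial bound for all number
fields.

\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{lemma:zeta}]
  Recall that $\eta=1/(4\log\Delta)$.  We have $\Delta\ge3$,
  $\rx\le\eta<1/4$ and $1/\rx=O(\log\Delta)$.  By Minkowski's bound,
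  $d=O(\log\Delta)$.  In particular $(6\Delta)^\rx=O(1)$.  Since
  $N(u)\le\prod_i(1+|u_i|)^2$, Jensen's inequality gives
  \[
    C_\rx\le\Big(\int_\R(1+|x|)^{2\rx}f(x)\,\dd x\Big)^d
    \le\Big(\int_\R(1+|x|)^{1/2}f(x)\,\dd x\Big)^{4\rx d}=O(1).
  \]
  It remains to show that $\zeta_K(1+\rx)/\kappa_K=O(1/\rx+E_K)$.

  Let $Z(x)=(x-1)\zeta_K(x)$, so that $Z(1)=\kappa_K$, and let
  \[
    \xi(x)=x\,\Delta^{x/2}\,[\pi^{-x/2}\Gamma(x/2)]^{r_1}
    [(2\pi)^{-x}\Gamma(x)]^{r_2}\,Z(x).
  \]
  For real $x\ge1$, the Hadamard factorization and the functional
  equation give $(\xi'/\xi)(x)=\sum_\rho\operatorname{Re}(x-\rho)^{-1}$,
  where $\rho$ runs over the nontrivial zeros of $\zeta_K$
  \cite[Lemma~1]{stark74}.  All the terms are positive.  Hence,
  uniformly for $1\le x\le2$,
  \begin{equation} \label{eq:logder} \tag{A.1}
    \frac{Z'}{Z}(x)=\sum_\rho\operatorname{Re}\frac1{x-\rho}+O(\log\Delta).
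  \end{equation}
  As $\zeta_K$ is decreasing on $(1,\infty)$, we have
  $(Z'/Z)(1+\eta)\le1/\eta$.  So the sum in \eqref{eq:logder} is
  $O(\log\Delta)$ at $x=1+\eta$.

  Let $1\le x\le1+\eta$, and let $\rho$ be a zero other than the
  exceptional one.  Then $|x-\rho|\ge|1-\rho|\ge\eta$, and therefore
  $|1+\eta-\rho|\le2|x-\rho|$.  It follows that
  \[
    \operatorname{Re}\frac1{x-\rho}
    =\frac{x-\operatorname{Re}\rho}{|x-\rho|^2}
    \le4\operatorname{Re}\frac1{1+\eta-\rho}.
  \]
  By \eqref{eq:logder}, $(Z'/Z)(x)\le O(\log\Delta)+1/(x-\beta)$, where
  the last term is omitted if there is no exceptional zero.  Integrating
  over $[1,1+\rx]$ gives $Z(1+\rx)/Z(1)=O(1+\rx E_K)$.  Division by
  $\rx$ finishes the proof.
\end{proof}

\end{document}
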